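# Exact crossover from angular to radial separation in rotating binary dipolar Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an immiscible binary dipolar condensate separates in a rotating pancake trap when the dipole-dipole interaction (DDI) is tuned to be attractive. We treat the full nonlocal two-dimensional Gross–Pitaevskii functional at large atom number, for arbitrary masses and populations and any fixed rotation frequency below deconfinement. Near an explicit balance angle of the dipoles, the interface carries a logarithmically enhanced dipolar tension, and we solve the resulting shape problem exactly. The interface is a circular arc whose curvature is proportional to the detuning from that angle. It is straight at balance, closes into an off-center circle, and becomes concentric continuously at two explicit critical angles. Angular separation therefore does not require a symmetric mixture. If the balance angle lies on the repulsive side, there is no macroscopic separation at that angle. The results are applied to ¹⁶⁴Dy-¹⁶²Dy, ¹⁶⁸Er-¹⁶⁴Dy and ¹⁶⁴Dy-⁸⁷Rb.

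## I. Introduction

A rapidly rotating magnetic field changes the strength and sign of the averaged DDI [1], as demonstrated with dysprosium [2]. Together with the production of erbium-dysprosium condensates [3], this makes the polarization angle $\varphi$ a control parameter for phase separation.

Kumar, Tomio and Gammal [4] studied this control numerically for rotating mixtures. For attractive DDI they found an almost complete separation of the species. It was angular (half-space) for the symmetric mixture ¹⁶⁴Dy-¹⁶²Dy, and radial (core and shell) for the asymmetric mixtures ¹⁶⁸Er-¹⁶⁴Dy and ¹⁶⁴Dy-⁸⁷Rb. Their later work added a quartic trap [5]. These studies give no analytic criterion for the geometry.

More is known for contact interactions, starting with the Thomas–Fermi analysis of Ho and Shenoy [6]. Without rotation, the interface of a symmetric mixture minimizes a length weighted by the power $3/2$ of the density [7]. Goldman and Merlet [8] added a small asymmetry. They proved that the minimizer is radial when the asymmetry is large enough and, for comparable populations, nonradial when it is small enough. Their thresholds are not explicit, and they do not determine the shapes in between. Aftalion and Sandier [9] included rotation in a flat trap and identified the interface as long as its energy dominates that of the vortices. Angular-to-radial phase diagrams were computed in Ref. [10].

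Here we show that attractive DDI leads to a different interface problem, with the *square* of the density as weight, and that this problem is exactly solvable. We obtain the shape for every population ratio and every asymmetry, with sharp thresholds. We also prove that the Gross–Pitaevskii (GP) ground states converge to these shapes, even when the vortex energy is comparable to the interface energy. The result corrects the division suggested in Ref. [4]: a mixture as asymmetric as Dy-Rb can separate along a straight line.

Several ingredients are known. The logarithmic tension of a $1/r^3$ kernel is familiar from nonlocal phase transitions [11,12] and dipolar films [13]. Our compactness argument follows Ponce [14], and the vortex bound rests on a theorem of Sandier and Serfaty [15]. The nodal argument in Sec. III A is standard for stable surfaces [16]. Off-center circles also occur in isoperimetric problems with other weights [17].

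Section II gives the formalism and three estimates. Section III contains the results, their proofs and the three mixtures. Section IV summarizes the conclusions and their limits.

## II. Formalism and parametrization

We use the model and oscillator units of Ref. [4], with $m_1=1$, trap aspect ratio $\lambda$ and rotation frequency $\Omega\ge0$. The densities $n_i=|\psi_i|^2$ are normalized to the atom numbers $N_i$. The energy in the rotating frame is

$$
\begin{aligned}
H={}&\sum_i\int\Big[\frac{|(\nabla-\mathrm i m_i\Omega\mathbf r^\perp)\psi_i|^2}{2m_i}+\frac{w_i}{2}r^2n_i\Big]+\frac12\sum_{ij}g_{ij}\int n_in_j\\
&+\frac P2\int\big[2-3\Phi(q/\sqrt\lambda)\big]\,|\hat M(\mathbf q)|^2\frac{d^2q}{(2\pi)^2}.
\end{aligned}\tag{1}
$$

Here $M=d_1n_1+d_2n_2$, with $d_i\ge0$ proportional to the magnetic moments, and

$$
w_i=1-m_i\Omega^2>0,\qquad P=\frac{3\cos^2\varphi-1}{2},\qquad \Phi(q)=\sqrt{\frac\pi2}\,q\,e^{q^2/2}\operatorname{erfc}\frac q{\sqrt2}.
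$$

The DDI is attractive for $P<0$, that is, beyond the magic angle $\varphi_M\approx54.7^\circ$. We assume that the long-wavelength couplings $G_{ij}=g_{ij}+2Pd_id_j$ are positive, and define

$$
b_i=\frac{w_i}{\sqrt{G_{ii}}},\qquad p_i=\frac{d_i}{\sqrt{G_{ii}}},\qquad \Delta=\frac{G_{12}}{\sqrt{G_{11}G_{22}}},\qquad \beta=\frac{b_1}{b_2}-1 .
$$

The mixture is immiscible when $\Delta>1$. The sign of $\beta$ tells which species prefers the center, and we call $\beta=0$ *balance*.

The kernel has a useful form in real space. Since

$$
1-\Phi(q)=\int_{\mathbb R}\frac{t^2}{q^2+t^2}\,e^{-t^2/2}\frac{dt}{\sqrt{2\pi}},
$$

the function $1-\Phi$ is the Fourier transform of a probability density $J$, with

$$
|z|^3J(z)=\frac{2}{(2\pi)^{3/2}}\int_0^\infty t^2K_0(t)\,e^{-t^2/2|z|^2}dt\ \nearrow\ j:=\frac1{2\sqrt{2\pi}}\quad\text{as }|z|\to\infty .\tag{2}
$$

With $J_\varepsilon(z)=\varepsilon^{-2}J(z/\varepsilon)$, we set

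$$
B[M]=\int\Phi(\varepsilon q)|\hat M|^2\frac{d^2q}{(2\pi)^2}=\frac12\iint J_\varepsilon(z)\,[M(x+z)-M(x)]^2\,dx\,dz .
$$

Thus $\sqrt B$ is a seminorm, and $B[M]\le\|M\|_2^2$.

### A. Parameters and analytical approach

Define the cloud radius $R$ and the fraction $\alpha$ by

$$
R^4=\frac{4(\sqrt{G_{11}}N_1+\sqrt{G_{22}}N_2)}{\pi b_2},\qquad \alpha=\frac{\sqrt{G_{11}}N_1}{\sqrt{G_{11}}N_1+\sqrt{G_{22}}N_2},
$$

and put $h=R^{-2}$, $\ell=\ln R$ and $\varepsilon=1/(R\sqrt\lambda)$. We rescale by

$$
\psi_i(\mathbf r)=\Big(\frac{b_2R^2}{2\sqrt{G_{ii}}}\Big)^{1/2}\Psi_i(\mathbf r/R),\qquad u_i=|\Psi_i|^2,\qquad u=u_1+u_2 .
$$

The constraints become $\int u_1=\pi\alpha/2$ and $\int u_2=\pi(1-\alpha)/2$. Let $D$ be the unit disk and $\rho=(1-|x|^2)_+$. Up to an additive constant, $H$ is $b_2^2R^6/4$ times

$$
\mathcal E=T+U+\beta\int(|x|^2-1)u_1-\frac{3P}{2}B[p_1u_1+p_2u_2],\tag{3}
$$

where

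$$
T=\sum_i\frac{c_ih^2}{2m_i}\int|\nabla_i\Psi_i|^2,\qquad \nabla_i=\nabla-\frac{\mathrm i m_i\Omega}{h}x^\perp,\qquad c_i=\frac{2b_i}{b_2w_i},
$$

$$
U=\int\Big[\tfrac12(u-\rho)^2+(\Delta-1)u_1u_2+(|x|^2-1)_+u\Big].
$$

**The limit considered.** We let $R\to\infty$ with $m_i$ and $\Omega$ fixed and $1\le\lambda\le CR^2$. The parameters $P,p_i,\Delta,\alpha,\beta$ converge, with $\Delta>1$ and $0<\alpha<1$ in the limit. The range of $\lambda$ includes a fixed aspect ratio. It also includes a fixed, arbitrarily small ratio of chemical potential to axial level spacing, as required for the two-dimensional reduction. Below, $C$ and $c$ denote positive constants independent of $R$.

The vortex energy and the dipolar tension will be

$$
T_0=h\Omega\ell\sum_ic_i\int u_i,\qquad \sigma=\frac{3|P|(p_1-p_2)^2}{2\sqrt{2\pi}}\;\varepsilon\ln\frac1\varepsilon .\tag{4}
$$

The constraints fix $T_0$, which equals $\Omega(N_1+N_2)\ln R$ in the original units. If $P\neq0$ and $p_1\ne p_2$ in the limit, then $h\ell\le C\sigma$. For a set $E$ we write $E_1=E$, $E_2=\mathbb R^2\setminus E$ and $\mathcal L(E)=\int_{\partial E}\rho^2\,ds$, using the reduced boundary for nonsmooth sets.

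**Lemma 1 (trial states).** *Let $\varrho\ge0$ be Lipschitz with compact support, and let $u_i^0=\varrho\chi_{E_i}$ satisfy the constraints. Suppose that the $h$-neighborhood of $\partial E$ meets $\operatorname{supp}\varrho$ in area at most $Sh$, with $S\ge1$ and $Sh$ small. Then there is an admissible state, supported in $\operatorname{supp}\varrho$, with*

$$
u_1u_2=0,\qquad \|u_i-u_i^0\|_2^2\le CSh,\qquad T\le C(Sh+h\ell).
$$

*If $\partial E$ is a circle or a line, then $S=O(1)$ and $T\le T_0+o(h\ell)$.*

*Proof.* Suppose $\Omega>0$. Take a square lattice of cell area $a^2=\pi h/(m_i\Omega)$, and a periodic $Y$ with $\nabla^2Y=2\pi(\sum\delta_{\rm sites}-a^{-2})$. The field $\nabla^\perp Y+m_i\Omega x^\perp/h$ is the gradient of a phase $\theta$ defined modulo $2\pi$. Put $v_i=\min(1,\operatorname{dist}(x,\text{sites})/h)\,e^{\mathrm i\theta}$. Since $|\nabla Y|=1/\operatorname{dist}+O(1/a)$,

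$$
\int_{\rm cell}|v_i|^2|\nabla Y|^2=2\pi\ln(a/h)+O(1)=2\pi\ell+O(1).
$$

If $\Omega=0$, take $v_i=1$ and $Y=0$. Now set

$$
\Psi_i=C_i\,(\sqrt\varrho-\sqrt h)_+\,\min\big(1,\operatorname{dist}(x,\mathbb R^2\setminus E_i)/h\big)\,v_i .
$$

Before normalization, $u_i-u_i^0$ is $O(\sqrt h)$ except on area $O(Sh)$, where it is bounded. Hence $C_i=1+O(\sqrt h+Sh)$, and the $L^2$ estimate follows.

We have $|\nabla_i\Psi_i|^2=|\nabla|\Psi_i||^2+u_i|\nabla Y|^2$. The first term integrates to $O(S/h)$. The second integrates to at most $C_i^2(2\pi\ell+C)\sum_{\rm cells}\sup u_i^0$. This gives the general bound. For a circle or a line, the sum is $a^{-2}(\int u_i^0+o(1))$, which gives $T_0$. ∎

**Lemma 2 (dipolar tension).** *Suppose $P\ne0$ and $p_1\ne p_2$ in the limit. For an indicator function $\chi$, let $M_\chi=\rho[p_1\chi+p_2(1-\chi)]$.*

*(a) Uniformly over sets bounded by a circle or a line, $\frac32|P|B[M_{\chi_E}]\le\sigma(\mathcal L(E)+o(1))$.*

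*(b) If $U+B[p_1u_1+p_2u_2]\le C\sigma$, then along a subsequence $u_i\to\rho\chi_{E_i}$ in $L^1$ for some set $E$, and $\frac32|P|B[p_1u_1+p_2u_2]\ge\sigma(\mathcal L(E)-o(1))$.*

*Proof.* Define

$$
I[\chi]=\frac12\iint J_\varepsilon(z)\,\rho(x)^2\,|\chi(x+z)-\chi(x)|\,dx\,dz .
$$

The increment of $M_\chi$ equals $(p_1-p_2)\rho(x)[\chi(x+z)-\chi(x)]$ up to $C|\rho(x+z)-\rho(x)|$. By (2), $\int J_\varepsilon\min(|z|^2,1)\le C\varepsilon$. Therefore

$$
\Big|\sqrt{B[M_\chi]}-|p_1-p_2|\sqrt{I[\chi]}\Big|\le C\sqrt\varepsilon .\tag{5}
$$

The same holds if $J_\varepsilon$ is restricted to an annulus.

(a) For $|z|\le1$, slicing along $z$ bounds the $x$ integral in $I$ by $\int_{\partial E\cap\{|x|<2\}}(\rho^2+C|z|)|\nu\cdot z|\,ds$, where $\nu$ is the outer normal. The regions $|z|<\varepsilon$ and $|z|>1$ contribute $O(\varepsilon)$ to $I$. Using $J_\varepsilon\le j\varepsilon/|z|^3$ and $\int_{S^1}|\nu\cdot\omega|\,d\omega=4$, we get $I\le2j\varepsilon\ln(1/\varepsilon)\mathcal L(E)+O(\varepsilon)$. Now use (5).

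(b) Let $\chi$ be the indicator of $\{u_1>u_2\}$. Since $\min(u_1,u_2)^2\le u_1u_2$,

$$
\|u_1-\rho\chi\|_2^2+\|u_2-\rho(1-\chi)\|_2^2\le CU\le C\sigma .\tag{6}
$$

Restrict $J_\varepsilon$ to $s_0<|z|<s_1$, where $s_0=\varepsilon\ln(1/\varepsilon)$ and $s_1=1/\ln(1/\varepsilon)$. This lowers $B$. The restricted kernel has total mass $o(1)$, so by (6), replacing $p_1u_1+p_2u_2$ by $M_\chi$ changes the restricted energy by $o(\sigma)$.

On this annulus $J_\varepsilon=(j-o(1))\varepsilon/|z|^3$, and $\ln(s_1/s_0)\sim\ln(1/\varepsilon)$. Apply (5) and average over the radius with the measure $ds/s$. We find a radius $s\to0$ for which

$$
\frac14\int_{S^1}d\omega\int\rho^2\,\frac{|\chi(x+s\omega)-\chi(x)|}{s}\,dx\le\frac{3|P|}{2\sigma}B[p_1u_1+p_2u_2]+o(1)\le C.\tag{7}
$$

For $X=\rho^2\chi$, this gives $\int d\omega\,\|X(\cdot+s\omega)-X\|_1\le Cs$. Every shorter vector is a sum of two vectors of length $s$, so the bound also holds for shorter shifts, with $2C$. The average of $X$ over disks of radius $s$ is therefore within $Cs$ of $X$ in $L^1$, and its gradient is bounded in $L^1$. By compactness in $BV$, a subsequence of $\chi$ converges almost everywhere in $D$ to some $\chi_E$. Equation (6) and the last term of $U$ then give $u_i\to\rho\chi_{E_i}$ in $L^1$.

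Take $\zeta\in C_c^\infty(D)$ with $|\zeta|\le\rho^2$. The inner integral in (7) is at least $\int\zeta\,[\chi(x+s\omega)-\chi(x)]/s$, which tends to $-\int_E\partial_\omega\zeta$. The supremum over $\zeta$ is $\int_{\partial E}\rho^2|\nu\cdot\omega|\,ds$. Fatou's lemma in $\omega$ completes the proof. ∎

For the next lemma we use Theorem 8.1 of Ref. [15]. On the unit disk, if $\epsilon\to0$ and $|\ln\epsilon|\ll h_{\rm ex}\ll\epsilon^{-2}$, then

$$
\min_{v,A}\ \frac12\int\Big[|(\nabla-\mathrm iA)v|^2+(\operatorname{curl}A-h_{\rm ex})^2+\frac{(1-|v|^2)^2}{2\epsilon^2}\Big]\sim\frac\pi2h_{\rm ex}\ln\frac1{\epsilon\sqrt{h_{\rm ex}}}.\tag{8}
$$

**Lemma 3 (vortex energy).** *If $T+U\le Ch\ell$, then $T\ge T_0-o(h\ell)$.*

*Proof.* We may assume $\Omega>0$. Let $\langle\cdot\rangle$ denote the average over the disk with center $y$ and radius $\tau=\ell\sqrt h$. Fix $\eta>0$. Call $y$ *good* if $\rho_0:=\rho(y)\ge\eta$ and the integrand of $T+U$ has average at most $h\ell^2$. The second condition fails on area $O(1/\ell)$. Constants may now depend on $\eta$.

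Fix a good $y$, and let $\gamma(x)$ be the distance from $(u_1,u_2)$ to the pair of points $(\rho_0,0)$, $(0,\rho_0)$. Then $\langle\gamma^2\rangle\le Ch\ell^2$. Let $Z\in[0,1]$ be a Lipschitz function of $|\Psi_1|$, equal to $0$ for $u_1\le\rho_0/4$ and to $1$ for $u_1\ge3\rho_0/4$.

The set where $0<Z<1$ fills a fraction $O(h\ell^2)$ of the disk, and the diamagnetic inequality gives $\langle|\nabla Z|^2\rangle\le C\ell^2/h$. Hence $\langle|\nabla Z|\rangle^2\le C\ell^4$. The Poincaré–Sobolev inequality yields

$$
\langle(Z-\langle Z\rangle)^2\rangle\le C\tau^2\langle|\nabla Z|\rangle^2\le Ch\ell^6 .
$$

Since $Z\in\{0,1\}$ on most of the disk, either $\langle(1-Z)^2\rangle$ or $\langle Z^2\rangle$ is $O(h\ell^6)$. Pointwise,

$$
(u_1-\rho_0)^2\le C[\gamma^2+(1-Z)^2],\qquad (u_2-\rho_0)^2\le C[\gamma^2+Z^2].
$$

Thus one species $i$ satisfies $\langle(u_i-\rho_0)^2\rangle\le Ch\ell^6$.

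Rescale the disk to unit radius. Apply (8) to $v=\Psi_i/\sqrt{\rho_0}$, with $h_{\rm ex}=2m_i\Omega\ell^2$ and $\epsilon^2=h\ell^6$. The field term vanishes and the potential term is $O(1)$. We obtain, uniformly in good $y$,

$$
\frac{c_ih^2}{2m_i}\langle|\nabla_i\Psi_i|^2\rangle\ge h\Omega\ell\,(c_i\rho_0-o(1))=h\Omega\ell\,\big(\langle c_1u_1+c_2u_2\rangle-o(1)\big).
$$

Integrate over good $y$. Since $u\to\rho$ in $L^1$, the other centers carry mass $O(\eta^2)+o(1)$. Finally let $\eta\to0$. ∎

## III. Results on binary dipolar mixtures

The domain of species 1 will minimize

$$
F_k(E)=\int_{\partial E}\rho^2\,ds-3k\int_E\rho^2\qquad\text{subject to}\qquad V(E):=\int_E\rho=\frac{\pi\alpha}2 .\tag{9}
$$

For $k\ge0$ and a unit vector $e$, define

$$
\mathcal C_a=\{x:\ k|x-ae|^2+2(x-ae)\cdot e<0\},\qquad -1<a<\min(1,1/k).
$$

This is an off-center disk of radius $1/k$, or a half-plane if $k=0$. Its boundary point nearest to the origin is $ae$.

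**Theorem 1 (shape).** *For every $k\ge0$ and $0<\alpha<1$, problem (9) has a unique minimizer $E(k,\alpha)\subset D$, up to rotation. Put*

$$
k_c(\alpha)=\big(1-\sqrt{1-\alpha}\big)^{-1/2}.
$$

*If $k<k_c$, the minimizer is $\mathcal C_a\cap D$, with $a$ fixed by the constraint. If $k\ge k_c$, it is the centered disk of radius $1/k_c$. For $k<0$, it is the complement of $E(-k,1-\alpha)$.*

To describe these shapes, let $k_t>1$ solve $\alpha=k_t^{-3}(4-3/k_t)$.

| Range | Interface |
|---|---|
| $k=0$ | straight chord, a diameter if $\alpha=1/2$ |
| $0<k\le k_t$ | arc of radius $1/k$ that reaches the edge of the cloud |
| $k_t<k<k_c$ | full circle of radius $1/k$, centered at distance $d=\big(1-\frac1{2k^2}-\frac{\alpha k^2}2\big)^{1/2}$ from the axis |
| $k\ge k_c$ | concentric circle |

The table follows because a disk of radius $r$ at distance $d$, contained in $D$, has $\alpha=r^2(2-r^2-2d^2)$. The displacement vanishes as $(k_c-k)^{1/2}$, so the transition is continuous. For $\alpha=1/2$, one has $k_t\approx1.63$ and $k_c\approx1.85$.

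**Theorem 2 (ground states).** *Suppose that $P<0$ and $p_1\ne p_2$ in the limit, that $\beta\to0$, and that $\beta/(3\sigma)\to k\in[-\infty,\infty]$. Then, after suitable rotations, the ground states of (1) satisfy*

$$
u_1\to\rho\chi_{E(k,\alpha)},\qquad u_2\to\rho\,(1-\chi_{E(k,\alpha)})\qquad\text{in }L^1 .
$$

*Here $E(\pm\infty,\alpha)$ are the concentric configurations. For finite $k$,*

$$
\min\mathcal E=T_0+\sigma\big[F_k(E(k,\alpha))+o(1)\big].
$$

Ground states exist because the trap is confining and the total interaction energy is nonnegative.

Theorem 2 gives the critical polarization angles. Solving $\beta=0$ yields the balance angle

$$
3\cos^2\varphi_b-1=\frac{w_2^2g_{11}-w_1^2g_{22}}{w_1^2d_2^2-w_2^2d_1^2},\tag{10}
$$

which does not depend on $g_{12}$. At this angle, $d\beta/d\varphi=\frac32(p_1^2-p_2^2)\sin2\varphi_b$. Hence, for $\varphi_M<\varphi_b<90^\circ$, the curvature of the interface is asymptotically

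$$
k=\frac{\varphi-\varphi_b}{\Theta},\qquad \Theta=\frac{3|P|}{\sqrt{2\pi}\,\sin2\varphi_b}\,\frac{p_1-p_2}{p_1+p_2}\,\frac{\ln(R\sqrt\lambda)}{R\sqrt\lambda}.\tag{11}
$$

Up to $o(\Theta)$, radial separation sets in at the two angles

$$
\varphi_b+\frac{\Theta}{\sqrt{1-\sqrt{1-\alpha}}}\qquad\text{and}\qquad\varphi_b-\frac{\Theta}{\sqrt{1-\sqrt\alpha}} .\tag{12}
$$

Species 1 forms the core beyond the first angle, and species 2 beyond the second. At fixed $\lambda$, the window between them has width of order $N^{-1/4}\ln N$, where $N=N_1+N_2$. At balance, the species fill two half-disks precisely when $w_1N_1=w_2N_2$.

Two further cases complete the picture.

**Proposition 3.** *(a) For fixed parameters with $P\le0$ and $\beta\ne0$, the ground-state densities converge in $L^1$ to a concentric configuration. The species with larger $b_i$ forms the core.*

*(b) Suppose that $\beta\to0$ and that, in the limit, $P>0$, $p_1\ne p_2$ and $Pd_id_j/g_{ij}<1$ for all $i,j$. Then no subsequence of the ground-state densities $(u_1,u_2)$ converges in $L^1$. In particular, there is no separation into macroscopic domains of any shape.*

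### A. The shape of the interface

*Proof of Theorem 1.* Passing to the complement reduces the problem to $k\ge0$. A minimizer exists by local $BV$ compactness. The weights are smooth and positive in $D$, so standard regularity theory [18] shows that its boundary in $D$ is a locally finite union of disjoint smooth curves.

Let $s$ be arc length, $\nu$ the outer normal and $\kappa$ the curvature, positive for convex $E$. Put $t=x\cdot x'$. Then $\rho'=-2t$ and $(x\cdot\nu)'=\kappa t$. The Euler–Lagrange equation is

$$
\mathcal H:=\rho(\kappa-3k)-4x\cdot\nu=\Lambda,\tag{13}
$$

with one multiplier $\Lambda$ for all components. Under a normal displacement $f$,

$$
\rho\,\delta\mathcal H=-(\rho^2f')'+Wf,\qquad W=-\rho\big[\rho\kappa^2+2(\kappa-3k)\,x\cdot\nu+4\big].
$$

Minimality requires

$$
Q(f)=\int(\rho^2f'^2+Wf^2)\,ds\ge0\quad\text{for compactly supported }f\text{ with }\int\rho f\,ds=0.\tag{14}
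$$

*Step 1: a first integral.* Differentiating (13) gives $\rho\kappa'=6t(\kappa-k)$. On each component, therefore,

$$
\kappa=k+A/\rho^3
$$

for a constant $A$. By (13), $\rho\kappa$ is bounded, so a component that approaches $\partial D$ has $A=0$. Any component with $A=0$ is the intersection of $D$ with a circle of curvature $k$, or with a line if $k=0$.

*Step 2: a component with $A\neq0$ is a centered circle.* Such a component is a simple closed curve. Suppose $t\not\equiv0$. Since $\kappa'=6At/\rho^4$, the four-vertex theorem [19] shows that $t$ has at least four zeros.

Up to sign, $t$ is the normal displacement generated by rotation about the origin. It therefore solves $-(\rho^2t')'+Wt=0$, and its zeros are simple. On two adjacent nodal arcs, take $f$ to be nonzero multiples of $t$, chosen so that $\int\rho f=0$. Put $f=0$ elsewhere.

Integration by parts gives $Q(f)=0$, so $f$ is a minimizer in (14). It then solves $-(\rho^2f')'+Wf=\text{const}\cdot\rho$ on the whole component, and is $C^1$. But $f$ has a corner at the end of its support, a contradiction.

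*Step 3: centered circles.* On a centered circle of radius $r$, take $f=\cos\theta$, with $\theta$ the polar angle. Then $\delta\mathcal H=6(\pm kr-1)f$, with the upper sign when $E$ lies on the inner side. By (14), $E$ lies on the inner side and $r\ge1/k$.

*Step 4: at most one other component exists.* Every other component is $\partial\mathcal C_a\cap D$ for some $a$ and $e$. Increasing $a$ translates it, with $f=\nu\cdot e$ and $\delta\mathcal H=4(ka-1)<0$. Moreover,

$$
\frac{dV(\mathcal C_a)}{da}=\int\rho f\,ds=-2\int_{\mathcal C_a\cap D}x\cdot e\,dx>0 .\tag{15}
$$

The last inequality holds because reflection in the line $x\cdot e=0$ maps the part of $\mathcal C_a\cap D$ with $x\cdot e>0$ onto a proper part of the rest. Thus $Q(f)=4(ka-1)\,dV/da<0$.

If the curve reaches $\partial D$, cut $f$ off over a length $\eta$ at its ends. This changes $Q$ by $O(\eta)$, since $\rho=O(\eta)$ there and $W$ is bounded. Two such components would give two disjointly supported functions with $Q<0$. A combination of them would violate (14).

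*Step 5: the boundary is connected.* Suppose there is a centered circle of radius $r\ge1/k$. Evaluating (13) on it gives

$$
\Lambda=(1-r^2)(1/r-3k)-4r\le-2k(1-r^2)-4r .
$$

An off-center component outside this circle would have $a<-r$. Evaluating (13) at $ae$ would give $\Lambda=-2k(1-a^2)-4a>-2k(1-r^2)+4r$, which is impossible.

An off-center component must therefore lie inside the smallest centered circle. The region between these two curves contains no boundary. Yet it belongs to $E$ near the outer curve and to the complement near the inner one, a contradiction. The same argument excludes two consecutive centered circles.

Hence $E$ is either some $\mathcal C_a\cap D$ or a centered disk of radius $r\ge1/k$. By (15), $V$ increases strictly from $0$ to $\pi/2$ along the first family followed by the second. The constraint selects exactly one member. It is a centered disk precisely when the radius $r$ defined by $\alpha=r^2(2-r^2)$, namely $1/k_c$, is at least $1/k$. ∎

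### B. Convergence of the ground states

*Proof of Theorem 2.* First let $k$ be finite. Apply Lemma 1 with $\varrho=\rho$ and the circle or line that bounds $E(k,\alpha)$. The trial state has $U=O(h)=o(\sigma)$, and its density error changes $\sqrt B$ by $O(\sqrt h)$. Lemma 2(a) then gives

$$
\min\mathcal E\le T_0+\sigma\big[F_k(E(k,\alpha))+o(1)\big].\tag{16}
$$

The $\beta$ term in (3) is at least $-|\beta|(\pi/2+U)$. Ground states therefore satisfy $T+U+B\le C\sigma$. Along a subsequence, Lemma 2(b) gives a limit set $E$ with $V(E)=\pi\alpha/2$. The $\beta$ term equals $-3k\sigma\int_E\rho^2+o(\sigma)$.

Pass to a further subsequence. If $\sigma/(h\ell)\to\infty$, then $T_0=o(\sigma)$ and we use $T\ge0$. If this ratio is bounded, Lemma 3 applies. In both cases $T\ge T_0-o(\sigma)$, so

$$
\min\mathcal E\ge T_0+\sigma\big[F_k(E)-o(1)\big].
$$

Comparison with (16) shows that $E$ minimizes (9), and Theorem 1 identifies it. Every subsequence has such a further subsequence, which proves the claim.

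Now let $k=+\infty$, and let $E$ be the centered disk with $V(E)=\pi\alpha/2$. The same construction gives $\min\mathcal E\le-\beta\int_E\rho^2+o(\beta)$. Hence $U\to0$ and $\liminf\int\rho u_1\ge\int_E\rho^2$.

Every weak limit of $u_1$ lies between $0$ and $\rho$ and has mass $\pi\alpha/2$. Among such functions, $\rho\chi_E$ is the unique maximizer of $\int\rho u_1$. Thus $\int_{E^c}u_1\to0$ and $\int_Eu_2\to0$. Together with $u\to\rho$ in $L^1$, this gives the claim. For $k=-\infty$, one minimizes $\int\rho u_1$ instead. ∎

*Proof of Proposition 3.* (a) After rescaling the densities and lengths, $U+\beta\int(|x|^2-1)u_1$ is, up to constants, the Thomas–Fermi functional of Goldman and Merlet. The first theorem of Ref. [8] states that its minimizer is unique and radial, and that the $L^1$ distance to it is at most $C$ times the square root of the excess energy. Their explicit minimizer has the stated ordering, and its total density $u$ is Lipschitz.

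Apply Lemma 1 to that minimizer. The terms $T$ and $B$ tend to zero on this trial state, and they enter (3) with nonnegative sign for every state. The excess Thomas–Fermi energy of the ground states therefore tends to zero.

(b) Let $E$ consist of stripes normal to the $x_1$ axis, with period $n\varepsilon$ and width adjusted to the constraint. Since $h\le C\varepsilon$, Lemma 1 applies for large $n$, with $Sh\le C/n$. For $\varepsilon<|z|<cn\varepsilon$,

$$
J_\varepsilon(z)\ge\frac{c\varepsilon}{|z|^3},\qquad\int\rho^2|\chi_E(x+z)-\chi_E(x)|\,dx\ge\frac{c|z_1|}{n\varepsilon}.
$$

Thus $I\ge c\ln(cn)/n$. By (5), the trial state has $\mathcal E\le-c\ln(cn)/n+C/n+o(1)$. Fixing $n$ large gives $\limsup\min\mathcal E<0$.

Suppose that a subsequence of the densities converges in $L^1$. With $M=p_1u_1+p_2u_2$, write

$$
-B[M]=-\|M\|_2^2+\int[1-\Phi(\varepsilon q)]\,|\hat M|^2\frac{d^2q}{(2\pi)^2}.
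$$

The local quadratic part of $\mathcal E$ now has positive coefficients, proportional to $g_{ij}-Pd_id_j$. Fatou's lemma applies to it and to the outer trap term. It also applies in momentum space, where $\hat M$ converges pointwise and $1-\Phi(\varepsilon q)\to1$. The remaining linear terms converge, and $T\ge0$. Hence $\liminf\mathcal E$ is at least the value of $U$ at the limit, which is nonnegative. This is a contradiction. ∎

### C. The symmetric-dipolar ¹⁶⁴Dy-¹⁶²Dy mixture

For the examples we follow Ref. [4] in taking $\Omega=0.6$, $g_{11}=g_{22}=g$ and $g_{12}=\delta g$. Where numbers are needed, we set $d_i^2/g$ equal to the ratio of dipolar to scattering length: $2.62$ for Dy, $1.32$ for Er and $0$ for Rb. With this normalization, $G_{ii}>0$ restricts Dy to $\varphi<63^\circ$.

For the two dysprosium isotopes, $\beta=w_1/w_2-1\approx-0.007$ at every angle, because the centrifugal forces differ. By Proposition 3(a), for $\delta>1$ and attractive DDI, a large cloud is radially separated, with ¹⁶²Dy in the core. In this range of couplings, half-space separation of the two isotopes is therefore a finite-size effect.

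Balance is restored by making $G_{22}/G_{11}\approx1.014$, and Theorem 2 then applies. However, $p_1$ and $p_2$ differ by less than one percent, so its asymptotic regime is far beyond realistic atom numbers for this mixture.

### D. The asymmetric-dipolar ¹⁶⁸Er-¹⁶⁴Dy mixture

With equal contact couplings, Eq. (10) gives $\varphi_b\approx54.3^\circ$, just on the repulsive side. For $\delta\ge1.1$, Proposition 3(b) excludes macroscopic separation at that angle in the large-cloud limit. On the attractive side, Proposition 3(a) places Dy in the core, in agreement with Ref. [4].

The balance angle moves to the attractive side once $g_{22}/g_{11}>(w_2/w_1)^2\approx1.027$. For example, raising $g_{22}$ to $1.2g$ gives $\varphi_b\approx57.6^\circ$, with $\Delta>1$ for $\delta>1.09$. Equal atom numbers then give $\alpha\approx0.497$. Erbium and dysprosium occupy almost exact half-disks, although their magnetic moments differ by 30%.

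### E. The asymmetric-dipolar ¹⁶⁴Dy-⁸⁷Rb mixture

Here Eq. (10) gives $\varphi_b\approx57.7^\circ$, and $\Delta>1$ at this angle for $\delta\ge0.8$. Rubidium forms the core below the window (12), and dysprosium above it. This agrees with the exchange that Ref. [4] observed between $30^\circ$ and $60^\circ$.

Theorem 2 shows how the exchange proceeds. The rubidium core leaves the axis and reaches the edge of the cloud. The interface then straightens, bends the other way, and closes around the dysprosium.

For $\lambda=20$, $R=7$ and equal atom numbers, Eq. (12) gives a window about $2^\circ$ wide, which a coarse scan in $\varphi$ would miss. This number is only indicative, because at that size the neglected $O(h)$ interface energy is comparable to $\sigma$.

## IV. Summary and conclusion

We have solved the crossover from angular to radial separation for large rotating binary condensates with attractive tuned DDI. The dipolar line tension is proportional to the square of the local density, and this makes the interface exactly circular. Its curvature is linear in the polarization angle, Eq. (11), and radial symmetry is reached continuously at the angles (12). The vortices contribute $\Omega N\ln R$ to the energy whatever the shape, so to this order rotation affects the geometry only through the centrifugal factors $w_i$.

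The geometry is thus decided by the balance $b_1=b_2$ rather than by equality of the masses or magnetic moments. The sign of the DDI also matters. At balance, attraction produces a single straight interface, while repulsion prevents macroscopic separation.

The results concern the time-averaged mean-field model and are asymptotic in the cloud size. The neglected interface energies are smaller only by a logarithm. We have not treated $G_{ii}\le0$, or the shape at balance when $p_1=p_2$ and the dipolar tension vanishes. We have also not derived the finite-size curve $\varphi_c(\delta)$ of Ref. [4], which marks the onset of separation for a cloud with few vortices.
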